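\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{p-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sens}{sens}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title{Binary Embedding in Linear Time at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary embedding replaces each of $N$ points of $\Sp$ by $m$ bits, from which
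geodesic distances can be recovered up to additive error $\delta$. Oblivious
embeddings need $m=\Omega(\delta^{-2}\log N)$. We show that this many bits can be
produced at constant cost per input entry and per output bit. There are three
results. (1) For all $p$, $N$ and $\delta$ we give an oblivious embedding with
$m=O(\delta^{-2}\log N)$ that encodes $x$ in worst-case time $O(\nnz(x)+m)$ and
compares two codes in time $O(m)$. The hidden constants are absolute. (2) Our
decoder is not the Hamming distance, and we prove an obstruction to making it so.
In high dimension, if the Hamming distance tracks an increasing Lipschitz function
of the geodesic distance to within $\delta$, then an average bit must be sensitive
to $\exp(\Omega(1/\sqrt\delta))$ input coordinates. This exponent is tight.
(3) The obstruction disappears when the decoder may combine two Hamming distances:
encoding time $O(\nnz(x)+\delta^{-6}m)$ then suffices with the optimal number of bits.
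\end{abstract}

\section{Introduction}

Short binary codes are a standard way to store high-dimensional vectors that will
later be compared. The basic construction takes the signs of $m$ Gaussian
projections \citep{charikar02}. With $m=O(\delta^{-2}\log N)$, it preserves all
geodesic distances among $N$ unit vectors up to additive error $\delta$.
\citet{ycp15} proved that no oblivious method can use asymptotically fewer bits,
whatever rule is used to compare two codes. They also raised the question of how
quickly codes of this length can be computed. Gaussian projection spends $m$
operations on each input entry.

The best one can hope for is a constant number of operations per input entry and
per output bit. This paper attains that, with no restriction on $p$, $N$ or
$\delta$. Earlier fast embeddings first apply a linear map and only then quantize.
We use nonlinearity from the start: the work and the number of bits spent on an
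entry depend on its magnitude.

\medskip\noindent{\bf Recent Work.}
Most fast embeddings follow \citet{ac09} and use a Fourier or Hadamard transform.
The running time $O(p\log p)$ was claimed by \citet{ycp15} for
$\log N\ll\delta\sqrt p$. \citet{ds18} found an error in the proof and gave a
correct algorithm for that regime. Both papers allow decoders other than the
Hamming distance. \citet{dms22} embed Euclidean distances into the Hamming cube in
time $O(p\log p)$, with the optimal number of bits for finite sets when $p/m$ is
at least polylogarithmic. More recently, \citet{smola26} proved that the signs of
a fast Johnson--Lindenstrauss (JL) transform give optimal codes in time
$O(p\log p+\delta^{-3}\log(pN)\log N)$, and \citet{kn26} analyzed fast transforms
for the case in which only one vector is quantized. All of these methods pay a
logarithmic factor on dense inputs and gain nothing from sparse ones.

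Sparse JL matrices do exploit sparsity, but they cost $O(\delta^{-1}\log N)$
operations per nonzero entry \citep{kn14}. At the optimal dimension this column
sparsity is necessary up to a factor $\log(1/\delta)$ \citep{nn13}. CountSketch
\citep{ccf02} costs one operation per entry, and its signs have been proposed as a
binary code \citep{vp25}. However, two given coordinates collide with probability
$1/m$, which is far too large for a union bound over $N^2$ pairs.

The work closest to ours uses coordinated sampling. For the Jaccard similarity of
sets, \citet{dkt17} compute $t$ well-concentrated samples of a set $S$ in time
$O(|S|+t\log t)$. For inner products, \citet{bessa23} and \citet{daliri24} sample
entries according to their squares, the latter in time $O(\nnz(x))$. These
sketches store an identifier and a value for every sample, so they exceed the
optimal number of bits by a logarithmic factor. Their guarantee is also an
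additive error $\delta$ in the inner product, which determines a small angle only
to within $\sqrt\delta$.

\medskip\noindent{\bf Contributions of this paper.}
\begin{enumerate}
\item Our main result, Theorem~\ref{thm:main}, is an oblivious embedding with
$m=O(\delta^{-2}\log(N/\eps))$ bits, failure probability $\eps$, encoding time
$O(\nnz(x)+m)$ and decoding time $O(m)$. The length matches the lower bound of
\citet{ycp15} in $\delta$, $N$ and $\eps$. To our knowledge, linear encoding time
with optimal length has not been published even for dense inputs.
\item Theorem~\ref{thm:lower} shows that a code compared by Hamming distance must,
in high dimension, have bits of sensitivity $\exp(\Omega(1/\sqrt\delta))$. Hence
encoders that compute their bits separately cannot match Theorem~\ref{thm:main}.
Theorem~\ref{thm:one} shows that the exponent is sharp.
\item Theorem~\ref{thm:two} gives encoding time $O(\nnz(x)+\delta^{-6}m)$ with a
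decoder that only evaluates two Hamming distances and combines them.
\end{enumerate}

\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$. The number of nonzero entries of
$x$ is $\nnz(x)$, and $\|\cdot\|$ is the Euclidean or $L^2$ norm. Scalar functions
act on vectors entrywise. The normalized Hamming distance is $d_{\mathcal H}$.
Constants $c$, $C$ and those in $O(\cdot)$ are absolute unless stated otherwise.

\section{Organization, Problem Setup and Preliminaries}

This section fixes the model and records two elementary facts.
Section~\ref{sec:linear} presents the linear-time embedding,
Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:hamming} the
embeddings decoded by Hamming distances. The longer proofs are in
Section~\ref{sec:proofs}.

\subsection{Problem Setup}

For nonzero vectors in a Hilbert space, let $d(x,y)=\angle(x,y)/\pi$.

\begin{definition}
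An \emph{oblivious $(N,\delta,\eps)$-embedding} of length $m$ consists of a random
encoder $f:\Sp\to\{0,1\}^m$ and a decoder $g$ with the following property. For
every fixed $x_1,\dots,x_N\in\Sp$, with probability at least $1-\eps$,
\[
|g(f(x_i),f(x_j))-d(x_i,x_j)|\le\delta\qquad\text{for all }i,j\in[N].
\]
\end{definition}

We assume $N\ge2$ and $\delta,\eps\in(0,1/2)$. By \citet[Theorem 3.1]{ycp15}, such
an embedding has $m=\Omega(\delta^{-2}\log(N/\eps))$ once $p$ is at least of that order.

The input is given as a list of its nonzero entries. The random choices that
define $f$ are made once and stored in a table, as one would store a projection
matrix. We count arithmetic operations, comparisons and elementary functions at
unit cost. Indices have $O(\log(pm))$ bits, and Algorithm~\ref{alg:enc} rounds only
numbers of magnitude polynomial in $pm$.

\subsection{Angles and Shared Dithers}

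The first fact reduces geodesic distance to two Euclidean distances.

\begin{lemma}\label{lem:angle}
Let $x,y$ be unit vectors and $P,Q\ge0$. With the convention $\arctan(Q/0)=\pi/2$,
\[
\Big|\frac2\pi\arctan\frac QP-d(x,y)\Big|
\le\frac12\Big(\big|P-\|x+y\|\big|+\big|Q-\|x-y\|\big|\Big).
\]
\end{lemma}
\begin{proof}
The point $(\|x+y\|,\|x-y\|)$ has modulus $2$ and argument $\pi d(x,y)/2$. Its
distance from a ray whose argument differs by $\phi\in[0,\pi/2]$ is
$2\sin\phi\ge4\phi/\pi$.
\end{proof}

The second fact says that rounding two close numbers with the same random offset
adds little noise to their difference.

\begin{lemma}\label{lem:dither}
Let $\rho>0$, let $s,t\in\RR$, and let $u$ be uniform on $[0,1)$. Then
$\rho(\lfloor s/\rho+u\rfloor-\lfloor t/\rho+u\rfloor)$ has mean $s-t$ and variance
at most $\min(\rho^2,\rho|s-t|)$.
\end{lemma}
\begin{proof}
We have $\EE\lfloor r+u\rfloor=r$ for every $r$. The difference of the floors takes
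two consecutive integer values, so its variance is $q(1-q)$, where $q$ is the
fractional part of $|s-t|/\rho$.
\end{proof}

\section{Main Results}

\subsection{Linear-Time Binary Embedding}\label{sec:linear}

By Lemma~\ref{lem:angle}, it suffices to estimate $\Delta=\|x-y\|$ to within
$\delta$ for $x,y$ in the unit ball. For this we need $\Delta^2$ to within
$O(\delta\Delta+\delta^2)$. We use integer parameters $n\ge k\ge1$ and put
$\gamma=\sqrt{k/n}$. The code will have length $O(n)$, error $O(\gamma)$ and failure
probability $O(e^{-k})$.

\subsubsection{Method}

Hashing fails when large entries collide. But an entry of magnitude $\xi/\sqrt n$
carries $\xi^2/n$ of the squared norm, so the encoder can afford to spend $\xi^2$
bits and steps on it. We spend them on a hash value so long that a collision at
that scale has probability exponentially small in $\xi^2$.

The difficulty is that a coordinate may be large in $x$ and small in $y$, and such
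cross terms cannot be ignored. We capture them by telescoping. Let $L$ be the
least positive integer with $4^L\ge\log_2(2pn)$. Put $\tau_0=0$ and
$\tau_\ell=2^\ell/\sqrt n$ for $\ell\ge1$, and define
\[
\eta_\ell(t)=\sign(t)(|t|-\tau_\ell)_+,\qquad
\alpha_\ell=\eta_\ell-\eta_{\ell+1},\qquad
\beta_\ell=\eta_\ell+\eta_{\ell+1}.
\]
Both $\alpha_\ell$ and $\beta_\ell$ vanish on $[-\tau_\ell,\tau_\ell]$. For the pair
$x,y$, write
\[
z_\ell=\eta_\ell(x)-\eta_\ell(y),\qquad
a_\ell=\alpha_\ell(x)-\alpha_\ell(y),\qquad
b_\ell=\beta_\ell(x)-\beta_\ell(y).
\]
Then $z_0=x-y$ and $\ip{a_\ell}{b_\ell}=\|z_\ell\|^2-\|z_{\ell+1}\|^2$, so
\begin{equation}\label{eq:tele}
\Delta^2=\sum_{\ell=0}^{L-1}\ip{a_\ell}{b_\ell}+\|z_L\|^2 .
\end{equation}
The function $\alpha_\ell$ is $1$-Lipschitz and bounded by $\tau_{\ell+1}$, and
$\beta_\ell$ is $2$-Lipschitz. Hence
\begin{equation}\label{eq:ab}
|a_{\ell,i}|\le\min(|x_i-y_i|,\,2\tau_{\ell+1}),\qquad |b_{\ell,i}|\le2|x_i-y_i| .
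\end{equation}
Thus each inner product in \eqref{eq:tele} has one factor with small entries, and
it involves only coordinates that exceed $\tau_\ell$ in $x$ or in $y$.

\medskip\noindent{\bf Encoder.}
A \emph{bucket} of level $\ell<L$ consists of a \emph{slot} in $[n]$ and a
\emph{fingerprint} of $10\cdot4^\ell$ bits. There are $M_\ell=n2^{10\cdot4^\ell}$
such buckets, and we put $\rho_\ell=M_\ell^{-1/2}$. The following are drawn
uniformly and independently: a bucket $h_\ell(i)$ and a sign $\sigma_\ell(i)$ for
each $i\in[p]$ and $\ell<L$, and two dithers $u_v,u'_v\in[0,1)$ for each bucket $v$.
Only the dithers of the buckets $h_\ell(i)$ are ever needed, and we store them with
the pair $(i,\ell)$. The table therefore has $O(pL)=O(p\log\log(pn))$ words.

\begin{algorithm}[ht]
\caption{Encoder}\label{alg:enc}
\begin{algorithmic}[1]
\REQUIRE The nonzero entries of $x$, where $\|x\|\le1$. All counters start at $0$.
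\FOR{each nonzero $x_i$ and each $\ell<L$ with $\tau_\ell<|x_i|$}
\STATE $v\leftarrow h_\ell(i)$;\quad $A_v\leftarrow A_v+\sigma_\ell(i)\alpha_\ell(x_i)$;\quad
$B_v\leftarrow B_v+\sigma_\ell(i)\beta_\ell(x_i)$.
\ENDFOR
\STATE For each touched bucket $v$, of level $\ell$, record
$J_v=\lfloor A_v/\rho_\ell+u_v\rfloor$ and $J'_v=\lfloor B_v/\rho_\ell+u'_v\rfloor$.
\STATE For each $i$ with $|x_i|>\tau_L$, record $i$ and an integer nearest to $n\eta_L(x_i)$.
\end{algorithmic}
\end{algorithm}

The code lists the $n$ slots in order. Within a slot it lists the touched buckets,
each given by its level in unary, its fingerprint, and $J_v,J'_v$. One extra bit
per slot and per item marks where the lists end. The records of line 5 follow. An
integer $j$ is written in a self-delimiting code of $O(\log(2+|j|))$ bits. The
string is padded to length $C_0n$, with $C_0$ from Lemma~\ref{lem:size}. If it would
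be longer, the encoder stops and outputs zeros. We call this an \emph{overflow}.

\medskip\noindent{\bf Decoder.}
For a bucket $v$ of level $\ell$, let
\[
\hat A_v=\rho_\ell\,(J_v(x)-J_v(y)),\qquad \hat B_v=\rho_\ell\,(J'_v(x)-J'_v(y)).
\]
An unlisted bucket has $J_v=J'_v=0$, in agreement with the formula in line 4. Let
$\hat z$ be the difference of the two vectors recorded in line 5, divided by $n$.
The products $\hat A_v\hat B_v$ have heavy tails, so we damp them with
$\psi_T(t)=t/(1+t^2/T^2)$. For $0<\lambda\le n$, put
\[
Z(\lambda)=\sum_{\ell=0}^{L-1}\ \sum_{v\text{ of level }\ell}
\psi_{4^\ell/\lambda}(\hat A_v\hat B_v)+\|\hat z\|^2 .
\]
The best $\lambda$ depends on $\Delta$, so the decoder makes two passes. It does not
use the random table.

\begin{algorithm}[ht]
\caption{Decoder}\label{alg:dec}
\begin{algorithmic}[1]
\REQUIRE The codes of $x$ and $y$.
\STATE Let $R$ be the least number of the form $2^j$, $j\in\mathbb Z$, with
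$R^2\ge Z(n/680)_++4080\gamma^2$.
\STATE Return $\hat\Delta=\sqrt{Z(\gamma n/R)_+}$.
\end{algorithmic}
\end{algorithm}

Several ingredients are borrowed. Each level is a CountSketch \citep{ccf02}, and
grouping entries by magnitude is common in streaming algorithms \citep{iw05}.
\citet{ak17} reach the optimal length by randomized rounding and variable-length
coding after a JL map. Two independent dithers were used to estimate squared
distances by \citet{jc17}, and the damping follows \citet{catoni12}. The new
element is the combination of \eqref{eq:tele} with fingerprints whose length is
proportional to the squared magnitude.

\subsubsection{Analysis}

We first bound the resources.

\begin{lemma}\label{lem:size}
There is an absolute constant $C_0$ such that each fixed $x$ overflows with
probability at most $2e^{-k}$. In the worst case, Algorithm~\ref{alg:enc} takes time
$O(\nnz(x)+n)$ and Algorithm~\ref{alg:dec} takes time $O(n)$.
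\end{lemma}
\begin{proof} See Section~\ref{pf:size}. \end{proof}

In the next two statements $x,y$ are fixed, and $\hat A_v,\hat B_v,Z$ are defined as
if there were no overflow. The key estimate shows that the errors from collisions
and rounding are summable over the levels.

\begin{lemma}\label{lem:level}
Fix $\ell<L$ and $0<\lambda\le n$. Let $T=4^\ell/\lambda$ and
\[
E_\ell=\sum_{v\text{ of level }\ell}\psi_T(\hat A_v\hat B_v)
-\sum_{i=1}^p\psi_T(a_{\ell,i}b_{\ell,i}).
\]
Then $\EE e^{\pm\lambda E_\ell}\le\exp(134\cdot2^{-4^\ell}\lambda^2\Delta^2/n)$.
\end{lemma}
\begin{proof} See Section~\ref{pf:level}. \end{proof}

\begin{proposition}\label{prop:Z}
For each fixed $0<\lambda\le n$, with probability at least $1-2e^{-k}$,
\begin{equation}\label{eq:Z}
|Z(\lambda)-\Delta^2|\le\frac{340\lambda\Delta^2}{n}+\frac{3k}{\lambda}.
\end{equation}
\end{proposition}
\begin{proof} See Section~\ref{pf:Z}. \end{proof}

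\begin{theorem}\label{thm:main}
For all $p,N,\delta,\eps$ there is an oblivious $(N,\delta,\eps)$-embedding of length
\[
m=O\big(\delta^{-2}\log(N/\eps)\big)
\]
whose encoder takes time $O(\nnz(x)+m)$ and whose decoder takes time $O(m)$, both in
the worst case. The same bounds hold for estimating Euclidean distances among $N$
points of the unit ball to within $\delta$.
\end{theorem}
\begin{proof} See Section~\ref{pf:main}. \end{proof}

\noindent{\bf Comparison with linear maps.}
Theorem~\ref{thm:main} replaces the $\log p$ operations per entry of Fourier-based
embeddings, and the $\delta^{-1}\log N$ operations per entry of sparse JL matrices,
by a constant. This remains true when $\delta$ is polynomially small and $\log N$ is
polynomially large in $p$. There is no conflict with \citet{nn13}, whose bound
concerns linear maps and relative error.

\subsection{Lower Bound for the Hamming Decoder}\label{sec:lower}

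Can the decoder in Theorem~\ref{thm:main} be the Hamming distance? As in
\citet{ycp15}, we let the Hamming distance approximate $\cL(d(x,y))$ for a link
function $\cL$. Suppose that for each pair it does so to within $\delta/2$, with
probability at least $1-\delta/2$. Then a uniformly chosen bit of the code is a
random function $\chi:\Sp\to\{-1,1\}$ that satisfies
\begin{equation}\label{eq:lsh}
\big|\Pr[\chi(x)\ne\chi(y)]-\cL(d(x,y))\big|\le\delta\qquad\text{for all }x,y\in\Sp .
\end{equation}

\begin{definition}
Let $x^{(i)}$ be $x$ with the sign of its $i$th entry reversed. The
\emph{sensitivity} of $\chi$ is $\sens(\chi)=\sup_x\EE\,|\{i:\chi(x^{(i)})\ne\chi(x)\}|$.
\end{definition}

\begin{theorem}\label{thm:lower}
Let $\cL:[0,1]\to[0,1]$ be strictly increasing and Lipschitz. There is
$c=c(\cL)>0$ such that, if $\delta\le c$ and $p\ge\exp(1/\sqrt\delta)$, then every
$\chi$ satisfying \eqref{eq:lsh} has $\sens(\chi)\ge\exp(c/\sqrt\delta)$.
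\end{theorem}
\begin{proof} See Section~\ref{pf:lower}. \end{proof}

\begin{remark}
A procedure that computes a bit must inspect the sign of every entry to which that
bit is sensitive, even if it is adaptive and is given all magnitudes for free. So
an encoder that computes its $m$ bits separately takes $m\exp(\Omega(1/\sqrt\delta))$
steps on some input. The theorem does not bound the time of encoders that share
work between bits, as the Fourier transform does. Whether such an encoder can reach
time $O(\nnz(x)+m)$ for all $\delta$ with the Hamming decoder remains open.
\end{remark}

\subsection{Embeddings Decoded by Hamming Distances}\label{sec:hamming}

The remaining upper bounds come from a single sampling procedure. Give
$\Omega=[p]\times(0,1]$ the product of counting and Lebesgue measure. A
\emph{feature map of height $H$} assigns to each $x\in\Sp$ a function $\Phi_x$ on
$\Omega$ such that
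\[
\|\Phi_x\|=1,\qquad |\Phi_x|\le H,\qquad \Phi_x(i,u)=0\ \text{ for }u>x_i^2 .
\]
We assume that $\Phi_x$ can be evaluated in constant time after $O(\nnz(x))$ steps of
preparation. Let $\Pi$ be a Poisson process on $\Omega$ of intensity
$K=64H^2/\delta^2$, whose points $\pi$ carry independent standard Gaussians $g_\pi$.
Define
\begin{equation}\label{eq:bit}
\chi(x)=\sign\sum_{\pi\in\Pi}g_\pi\Phi_x(\pi),
\end{equation}
with $\sign(0)=1$. The code consists of $m$ independent copies of this bit. For each
$i$, the table holds the points $(i,u)$ of all copies, sorted by $u$. Its expected
size is $pmK$, much larger than in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:sample}
The bit \eqref{eq:bit} has $\sens(\chi)\le K$ and
$|\Pr[\chi(x)\ne\chi(y)]-d(\Phi_x,\Phi_y)|\le\delta/2$. For some
$m=O(\delta^{-2}\log(N/\eps))$, the code can be computed in time $O(\nnz(x)+mK)$ so
that, with probability at least $1-\eps$, its Hamming distances are within $\delta$
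of $d(\Phi_x,\Phi_y)$ for all pairs among $N$ fixed points.
\end{proposition}
\begin{proof} See Section~\ref{pf:sample}. \end{proof}

The first consequence is that the exponent in Theorem~\ref{thm:lower} is sharp. The
feature map is a version of the logarithmic spiral of \citet{john61}, which was
brought into dimension reduction by \citet{mmmr18}.

\begin{theorem}\label{thm:one}
For every $p$ there is a bit $\chi$ that satisfies \eqref{eq:lsh} with $\cL(t)=t$ and
has $\sens(\chi)\le\exp(C/\sqrt\delta)$. Independent copies of it give an oblivious
$(N,\delta,\eps)$-embedding with $m=O(\delta^{-2}\log(N/\eps))$, decoder
$d_{\mathcal H}$, and encoding time $O(\nnz(x)+e^{C/\sqrt\delta}m)$.
\end{theorem}
\begin{proof} See Section~\ref{pf:one}. \end{proof}

The second consequence is that one subtraction in the decoder makes the overhead
polynomial.

\begin{theorem}\label{thm:two}
There is an oblivious $(N,\delta,\eps)$-embedding with $m=O(\delta^{-2}\log(N/\eps))$
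and encoding time $O(\nnz(x)+\delta^{-6}m)$ of the following form. A code consists of
two strings and two numbers of $O(\log(1/\delta))$ bits. The decoder computes the
Hamming distance between the first strings and between the second strings, and then
performs $O(1)$ further operations.
\end{theorem}
\begin{proof} See Section~\ref{pf:two}. \end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs about the Linear-Time Embedding}

\subsubsection{Proof of Lemma~\ref{lem:size}}\label{pf:size}

Put $\xi_i=\sqrt n|x_i|$, so that $\sum_i\xi_i^2\le n$. Entry $i$ takes part in level
$\ell\ge1$ only if $2^\ell<\xi_i$.

\medskip\noindent{\bf Length.}
The slot markers take $O(n)$ bits. Level $0$ has $M_0=1024n$ buckets. Given $h_0$,
their counters are independent and centered, so
\[
\EE\prod_v(1+M_0B_v^2)
=\prod_v\Big(1+M_0\sum_{i:\,h_0(i)=v}\beta_0(x_i)^2\Big)\le e^{4M_0}.
\]
By Markov's inequality, $\sum_v\ln(1+M_0B_v^2)\le4M_0+k$ except with probability
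$e^{-k}$. The same holds for $A_v$. Since $|J_v|\le1+\sqrt{M_0}|A_v|$ and
$|J'_v|\le1+\sqrt{M_0}|B_v|$, level $0$ then takes $O(n)$ bits.

For a touched bucket of level $\ell\ge1$, both $|J_v|$ and $|J'_v|$ are at most
$1+2^{5\cdot4^\ell}\sum2\xi_i$, where the sum runs over the entries that touch it.
The bucket therefore takes $O(4^\ell+\sum\log(1+2\xi_i))$ bits. Charging these bits
to the entries, entry $i$ pays
\[
\sum_{\ell\ge1:\ 2^\ell<\xi_i}O\big(4^\ell+\log(1+2\xi_i)\big)=O(\xi_i^2).
\]
A record in line 5 takes $O(\log(2pn))=O(4^L)=O(\xi_i^2)$ bits. The total is $O(n)$.

\medskip\noindent{\bf Time.}
For each slot, keep the counters in a binary trie keyed by the level in unary
followed by the fingerprint. An update at level $\ell$ takes $O(4^\ell)$ steps. So
entry $i$ costs $O(1+\xi_i^2)$, and the tries have $O(n)$ nodes in all. Writing stops
after $C_0n$ bits. The decoder matches the items of the two codes with the same
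tries, and with one more trie for the indices in line 5. This takes time
proportional to the length of the codes, as does each evaluation of $Z$. \qed

\subsubsection{Proof of Lemma~\ref{lem:level}}\label{pf:level}

We drop the index $\ell$ and write $w=4^\ell=\lambda T\ge1$ and $\psi=\psi_T$. Since
$t/(1+t^2)=\operatorname{Re}\,(t-\mathrm i)^{-1}$, we have
\begin{equation}\label{eq:psi}
|\psi(t)|\le\min(|t|,T),\qquad|\psi'|\le1,\qquad|\psi''|\le2/T .
\end{equation}
Let $c_i=a_ib_i$ and $\mu_i=\min(1,|c_i|/T)$. For $I\subseteq[p]$ define
\[
\mu(I)=\sum_{i\in I}\mu_i,\qquad
q(I)=\sum_{\substack{i,j\in I\\ i\ne j}}a_i^2b_j^2,\qquad
s(I)=q(I)+\rho^2\sum_{i\in I}(a_i^2+b_i^2).
\]

\medskip\noindent{\bf One bucket.}
Condition on $h$. Fix a bucket $v$, let $I=h^{-1}(v)$, and abbreviate
$\mu(I),q(I),s(I)$ to $\mu,q,s$. Write $\hat A_v=A+e$ and $\hat B_v=B+e'$, where
$A=\sum_I\sigma(i)a_i$ and $B=\sum_I\sigma(i)b_i$. By Lemma~\ref{lem:dither}, given
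the signs, $e$ and $e'$ are independent and centered, with variances at most
$\min(\rho^2,\rho|A|)$ and $\min(\rho^2,\rho|B|)$. Let $S=\sum_Ic_i$ and
\[
G=\hat A_v\hat B_v-S=(AB-S)+eB+e'A+ee'.
\]
The four terms are centered and orthogonal. The first has second moment
$\sum_{i<j}(a_ib_j+a_jb_i)^2\le2q$. The second moments of the others are at most
$\rho^2\EE B^2$, $\rho^2\EE A^2$ and $\rho^2\EE|AB|$. Hence $\EE G=0$ and $\EE G^2\le2s$.

The contribution of the bucket to $E_\ell$ is
\[
Y=\psi(S+G)-\sum_I\psi(c_i)=\big(\psi(S+G)-\psi(S)\big)+\zeta,\qquad
\zeta=\psi(S)-\sum_I\psi(c_i).
\]
By \eqref{eq:psi}, both $|Y|$ and $|\zeta|$ are at most $T(1+\mu)$. Also
$|\psi(t+t')-\psi(t)-\psi(t')|\le2|tt'|/T$. Adding the $c_i$ one at a time, and using
$2|c_ic_j|\le a_i^2b_j^2+a_j^2b_i^2$, we get $|\zeta|\le q/T$. Taylor's theorem and
\eqref{eq:psi} now give
\[
|\EE Y|\le\frac{\EE G^2}{T}+|\zeta|\le\frac{3s}{T},\qquad
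\EE Y^2\le2\EE G^2+2\zeta^2\le4s+2(1+\mu)q\le6(1+\mu)s .
\]
We apply $e^t\le1+t+\frac12t^2e^{|t|}$, together with $1/T\le\lambda$ and
$1+\mu\le e^{w(1+\mu)}$. This yields
\[
\EE e^{\pm\lambda Y}\le1+3\lambda^2s+3\lambda^2(1+\mu)s\,e^{w(1+\mu)}
\le\Theta(I):=1+6\lambda^2s(I)\,e^{2w(1+\mu(I))}.
\]

\medskip\noindent{\bf Averaging over $h$.}
Given $h$, the buckets are independent, so
$\EE e^{\pm\lambda E_\ell}\le\EE\prod_v\Theta(h^{-1}(v))$. We claim that
\begin{equation}\label{eq:na}
\EE\prod_v\Theta(h^{-1}(v))\le\big(\EE\,\Theta(I^*)\big)^M,
\end{equation}
where $I^*$ contains each $i\in[p]$ independently with probability $1/M$. This is an
instance of negative association \citep{dr98}, and the proof is short. Change the
placement rule for one index at a time, from one uniform bucket to each bucket
independently with probability $1/M$. Condition on the other indices. Let
$\theta_v$ be the value of $\Theta$ on bucket $v$ without the current index, and
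$\theta_v+\epsilon_v$ its value with it. Since $\Theta$ is increasing,
$\epsilon_v\ge0$. The old and new expectations are the two sides of
\[
\prod_v\theta_v+\frac1M\sum_v\epsilon_v\prod_{v'\ne v}\theta_{v'}
\le\prod_v\Big(\theta_v+\frac{\epsilon_v}M\Big).
\]
After all the changes the buckets are independent, which proves \eqref{eq:na}.

By \eqref{eq:ab}, $\|a\|\le\Delta\le2$ and $\|b\|\le2\Delta$. Thus
$\sum_i\mu_i\le8/T\le8n$. Since $e^{2w\mu_i}-1\le\mu_ie^{2w}$ and $M=n1024^w$,
\[
\prod_i\Big(1+\frac{e^{2w\mu_i}-1}{M}\Big)\le\exp\big(8(e^2/1024)^w\big)\le1.06 .
\]
Expand $s(I^*)$ into its terms, and recall that $\rho^2=1/M$. Each term requires one
or two specified indices to lie in $I^*$, and these contribute a factor of at most
$e^{4w}$ to $e^{2w\mu(I^*)}$. Therefore
\[
\EE\big[s(I^*)e^{2w\mu(I^*)}\big]
\le1.06\,e^{4w}\,\frac{\|a\|^2\|b\|^2+\|a\|^2+\|b\|^2}{M^2}
\le1.06\,e^{4w}\,\frac{21\Delta^2}{M^2}.
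\]
So the right side of \eqref{eq:na} is at most $\exp(134\lambda^2\Delta^2e^{6w}/M)$.
Finally, $e^6/1024\le1/2$ gives $e^{6w}/M\le2^{-w}/n$. \qed

\subsubsection{Proof of Proposition~\ref{prop:Z}}\label{pf:Z}

By \eqref{eq:tele}, $Z(\lambda)-\Delta^2$ is the sum of three errors: $\sum_\ell E_\ell$,
the effect of damping the products $a_{\ell,i}b_{\ell,i}$, and $\|\hat z\|^2-\|z_L\|^2$.

The levels are independent and $134\sum_{\ell\ge0}2^{-4^\ell}\le80$. By
Lemma~\ref{lem:level} and Markov's inequality, with probability at least $1-2e^{-k}$,
\[
\Big|\sum_\ell E_\ell\Big|\le\frac{80\lambda\Delta^2}n+\frac k\lambda .
\]

For the damping, we use $|t-\psi_T(t)|\le\min(|t|,|t|^3/T^2)$. Fix $i$ with
$x_i\ne y_i$ and let $t_i=8|x_i-y_i|/\sqrt n$. By \eqref{eq:ab},
$|a_{\ell,i}b_{\ell,i}|\le2^\ell t_i$. The error from coordinate $i$, summed over all
levels, is thus at most
\[
\sum_\ell\min\big(2^\ell t_i,\ 2^{-\ell}\lambda^2t_i^3\big)
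=\lambda t_i^2\sum_\ell\min\Big(\frac{2^\ell}{\lambda t_i},\frac{\lambda t_i}{2^\ell}\Big)
\le4\lambda t_i^2 .
\]
The sum over $i$ is at most $256\lambda\Delta^2/n$.

Line 5 records at most $n$ entries of each vector, each with error at most $1/(2n)$.
Hence $\|\hat z-z_L\|\le1/\sqrt n$. As $\|z_L\|\le\Delta$ and $\lambda\le n$,
\[
\big|\|\hat z\|^2-\|z_L\|^2\big|\le\frac{2\Delta}{\sqrt n}+\frac1n
\le\frac{\lambda\Delta^2}{n}+\frac2\lambda .
\]
Adding the three bounds gives \eqref{eq:Z}. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Fix $x,y$ in the unit ball and let $R_*^2=\Delta^2+4080\gamma^2$. For
$\lambda=n/680$, the right side of \eqref{eq:Z} equals $R_*^2/2$. When this bound
holds,
\[
Z(n/680)_++4080\gamma^2\in[R_*^2/2,\ 3R_*^2/2],\qquad\text{so}\qquad
R\in[R_*/\sqrt2,\ \sqrt6R_*].
\]
The last interval is deterministic and contains at most two powers of two. Each of
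them gives a value $\lambda=\gamma n/R\le n$. We apply Proposition~\ref{prop:Z} to
$n/680$ and to these values. With probability at least $1-6e^{-k}$,
\[
|\hat\Delta^2-\Delta^2|\le\frac{340\gamma\Delta^2}{R}+3\gamma R
\le500\gamma R_*\le500\gamma(\Delta+64\gamma).
\]
If $\Delta\ge\gamma$, divide by $\hat\Delta+\Delta$. Otherwise use
$|\hat\Delta-\Delta|^2\le|\hat\Delta^2-\Delta^2|$. In both cases
$|\hat\Delta-\Delta|\le C\gamma$.

Choose $k=\lceil\ln(16N^2/\eps)\rceil$ and $n=\lceil C^2k/\delta^2\rceil$. A union
bound over pairs and overflows proves the Euclidean statement. On the sphere, let
$f(x)$ consist of the codes of $x$ and $-x$. The decoder estimates $\|x-y\|$ and
$\|x+y\|$ to within $\delta$ and applies Lemma~\ref{lem:angle}. The failure
probability is at most $(12N^2+4N)e^{-k}\le\eps$. The length is $m=2C_0n$, and the
time bounds are those of Lemma~\ref{lem:size}. \qed

\subsection{Proof of the Lower Bound (Theorem~\ref{thm:lower})}\label{pf:lower}

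We follow $\chi$ along vectors whose support is repeatedly halved. Accuracy $\delta$
forces its rescaled Fourier coefficients to move by only $O(\sqrt\delta)$ in each
step. A function of low sensitivity, however, depends mainly on a few coordinates,
and these soon leave the support. Fourier analysis was applied to
locality-sensitive hashing by \citet{owz14}, and our last step adapts an argument of
\citet{friedgut98}.

For $\varphi:\{-1,1\}^p\to\{-1,1\}$, let $\hat\varphi(A)$, $A\subseteq[p]$, be its
Fourier--Walsh coefficients. Let $\Inf_i(\varphi)$ be the probability that reversing
coordinate $i$ of a uniform input changes $\varphi$. We use the following
consequence of hypercontractivity \citep[Corollary 9.12]{odonnell14}:
\begin{equation}\label{eq:hyper}
\sum_{A\ni i}3^{-(|A|-1)}\hat\varphi(A)^2\le\Inf_i(\varphi)^{3/2}.
\end{equation}

In this proof constants may depend on $\cL$. Put
$\kappa(t)=1-2\cL(\arccos(t)/\pi)$ and $\Gamma=\kappa(1/3)-\kappa(0)>0$. By
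\eqref{eq:lsh}, $|\EE\chi(x)\chi(y)-\kappa(\ip xy)|\le2\delta$. Moreover,
$|\kappa(t)-\kappa(r)|\le C|t-r|$ for $t\in[-1,1]$ and $0\le r\le2^{-1/2}$.

Let $D=\lfloor c_1/\sqrt\delta\rfloor$, where $c_1\le1$ is chosen below. For small
$\delta$ we have $p2^{-D}\ge\delta^{-2}$. Let $S_0=[p]$, and for $j<D$ form $S_{j+1}$
by keeping each element of $S_j$ with probability $1/2$, independently of everything
else. For $\sigma\in\{-1,1\}^p$ define
\[
\chi_j(\sigma)=\chi\Big(|S_j|^{-1/2}\sum_{i\in S_j}\sigma_ie_i\Big),
\]
with $\chi_j=1$ if $S_j$ is empty. Note that $\hat\chi_j(A)=0$ unless $A\subseteq S_j$.

\medskip\noindent{\bf Step 1: correlations.}
We claim that, for $0\le r\le2^{-1/2}$,
\begin{equation}\label{eq:corr}
\EE\sum_Ar^{|A|}\hat\chi_j(A)^2=\kappa(r)+O(\delta),\qquad
\EE\sum_A\hat\chi_j(A)\hat\chi_{j+1}(A)=\kappa(2^{-1/2})+O(\delta).
\end{equation}
The first left side is $\EE\chi_j(\sigma)\chi_j(\sigma')$, where $\sigma,\sigma'$ are
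$r$-correlated. The inner product of the two points of the sphere is an average of
$|S_j|$ independent signs of mean $r$. The second left side is
$\EE\chi_j(\sigma)\chi_{j+1}(\sigma)$, and there the inner product is
$(|S_{j+1}|/|S_j|)^{1/2}$. Given $S_j\neq\emptyset$, these inner products differ from
$r$ and from $2^{-1/2}$, respectively, by $O(|S_j|^{-1/2})$ in expectation. Each
$|S_j|$ is binomial with mean at least $\delta^{-2}$. Hence
$\Pr[S_j=\emptyset]=O(\delta)$ and
$\EE[|S_j|^{-1/2};S_j\ne\emptyset]\le(2\,\EE(|S_j|+1)^{-1})^{1/2}=O(\delta)$. This
proves \eqref{eq:corr}.

\medskip\noindent{\bf Step 2: one halving.}
Let $X_{j,A}=2^{|A|/2}\hat\chi_j(A)\mathbf 1\{A\subseteq S_{j+1}\}-\hat\chi_{j+1}(A)$.
A subset $A$ of $S_j$ lies in $S_{j+1}$ with conditional probability $2^{-|A|}$.
Expanding the square and using \eqref{eq:corr} with $r=2^{-1/2}$,
\begin{equation}\label{eq:step}
\EE\sum_A2^{-|A|/2}X_{j,A}^2
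=\EE\sum_A\Big(2^{-|A|/2}\big(\hat\chi_j(A)^2+\hat\chi_{j+1}(A)^2\big)
-2\hat\chi_j(A)\hat\chi_{j+1}(A)\Big)=O(\delta).
\end{equation}

\medskip\noindent{\bf Step 3: the whole chain.}
Define random vectors $U_0,\dots,U_D$, indexed by the nonempty sets $A$, by
\[
U_j(A)=3^{-|A|/2}\,2^{(D-j)|A|/2}\,\hat\chi_j(A)\,\mathbf 1\{A\subseteq S_D\}.
\]
Then $(U_j-U_{j+1})(A)=3^{-|A|/2}2^{(D-j-1)|A|/2}X_{j,A}\mathbf 1\{A\subseteq S_D\}$,
and $X_{j,A}=0$ unless $A\subseteq S_{j+1}$. Averaging over the later halvings and
using \eqref{eq:step} gives
$\EE\|U_j-U_{j+1}\|^2\le\EE\sum_A3^{-|A|}X_{j,A}^2=O(\delta)$. By the triangle
inequality, for small enough $c_1$,
\[
\EE\|U_0-U_D\|^2\le CD^2\delta\le\Gamma/8 .
\]
Parseval's identity gives $\|U_D\|\le1$. By \eqref{eq:corr} with $r=1/3$ and $r=0$,
we have $\EE\|U_D\|^2\ge\Gamma/2$ for small $\delta$.

\medskip\noindent{\bf Step 4: the influential coordinates are lost.}
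Let $s=\sens(\chi)$, so that $\EE\sum_i\Inf_i(\chi_0)\le s$. Let $\nu=2^{-2D/3}$ and
$J=\{i:\Inf_i(\chi_0)\ge\nu\}$, and let $\mathcal E$ be the event $J\cap S_D=\emptyset$.
Since $S_D$ is independent of $\chi_0$,
\[
\Pr[\mathcal E^c]\le2^{-D}\EE|J|\le2^{-D}s/\nu=2^{-D/3}s .
\]
On $\mathcal E$, the vector $U_0$ is supported on sets disjoint from $J$. So
\eqref{eq:hyper} gives
\[
\EE\big[\|U_0\|^2;\mathcal E\big]
\le\EE\sum_{A\ne\emptyset,\ A\cap J=\emptyset}3^{-|A|}\hat\chi_0(A)^2
\le\EE\sum_{i\notin J}\Inf_i(\chi_0)^{3/2}\le\sqrt\nu\,s=2^{-D/3}s .
\]
Combining these bounds,
\[
\frac\Gamma2\le\EE\|U_D\|^2
\le\Pr[\mathcal E^c]+2\EE\big[\|U_0\|^2;\mathcal E\big]+2\EE\|U_0-U_D\|^2
\le3\cdot2^{-D/3}s+\frac\Gamma4 .
\]
Thus $s\ge2^{D/3}\Gamma/12$, which is at least $\exp(c/\sqrt\delta)$ for small $\delta$. \qed

\subsection{Proofs about Hamming Decoders}

\subsubsection{Proof of Proposition~\ref{prop:sample}}\label{pf:sample}

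The region $\{(i,u):u\le x_i^2\}$ has measure $1$. Reversing the sign of $x_i$ could in
general change $\Phi_x$ on other coordinates too; we use only feature maps for which
it negates $\Phi_x(i,\cdot)$ and changes nothing else, and we take this as part of the
definition. Then $\chi(x)$ can be sensitive only to coordinates that have a point of
$\Pi$ in the region, so $\sens(\chi)\le K$.

To bound the bias we condition on $\Pi$, as \citet{smola26} does with the support of
a sparse Gaussian row. For a function $\phi$ on $\Omega$, let
$\tilde\phi=K^{-1/2}(\phi(\pi))_{\pi\in\Pi}$ and $e(\phi)=|\|\tilde\phi\|-\|\phi\||$.
The variable $\|\tilde\phi\|^2$ has mean $\|\phi\|^2$ and variance
$K^{-1}\int\phi^4\le\|\phi\|_\infty^2\|\phi\|^2/K$. For $\phi\ne0$ we have
$e(\phi)\le|\|\tilde\phi\|^2-\|\phi\|^2|/\|\phi\|$, so $\EE e(\phi)\le\|\phi\|_\infty/\sqrt K$.

Let $\phi=\Phi_x$ and $\phi'=\Phi_y$. If $\tilde\phi$ and $\tilde\phi'$ are nonzero, then
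given $\Pi$ the two bits differ with probability $d(\tilde\phi,\tilde\phi')$.
Normalizing these vectors moves them by $e(\phi)$ and $e(\phi')$. By
Lemma~\ref{lem:angle}, the conditional probability is therefore within
\[
e(\phi)+e(\phi')+\tfrac12\big(e(\phi+\phi')+e(\phi-\phi')\big)
\]
of $d(\phi,\phi')$. If one of the vectors is zero, this quantity is at least $1$ and
the bound is trivial. Its expectation is at most $4H/\sqrt K=\delta/2$.

The $m$ bits are independent, so by Hoeffding's inequality a given pair has error
greater than $\delta$ with probability at most $2e^{-\delta^2m/2}$. For each nonzero
$x_i$, the encoder scans the list of $i$ until $u>x_i^2$. The total number of points
found is Poisson with mean $mK$. We stop the scan after $2mK$ points, which affects
the output with probability at most $e^{-mK/3}$. Since $H\ge1$, we have $K\ge1$, and
a union bound finishes the proof. \qed

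\subsubsection{Proof of Theorem~\ref{thm:one}}\label{pf:one}

Let $\Lambda=13/\sqrt\delta$. Put $\varphi(t)=\sqrt{2/\Lambda}\sin(\pi t/\Lambda)$ on
$[0,\Lambda]$ and $\varphi=0$ elsewhere. Define
\[
\Phi_x(i,u)=x_i\,u^{-1/2}\,\varphi\big(\ln(x_i^2/u)\big),
\]
with value $0$ if $x_i=0$. Since $\int\varphi^2=1$, this is a feature map of height
$e^{\Lambda/2}$. If $x_iy_i\neq0$, coordinate $i$ contributes
$x_iy_i\int\varphi(t)\varphi(t-t_i)\,dt$ to $\ip{\Phi_x}{\Phi_y}$, where
$t_i=2\ln|x_i/y_i|$. We have
\[
0\le1-\int\varphi(t)\varphi(t-t_i)\,dt=\tfrac12\|\varphi-\varphi(\cdot-t_i)\|^2
\le\tfrac12t_i^2\|\varphi'\|^2=\frac{\pi^2t_i^2}{2\Lambda^2}.
\]
The inequality $ab\ln^2(a/b)\le(a-b)^2$ for $a,b>0$ now gives, for either sign,
\[
\big|\ip{\Phi_x}{\Phi_y}-\ip xy\big|\le\frac{2\pi^2}{\Lambda^2}\sum_i(|x_i|-|y_i|)^2
\le\frac{2\pi^2}{\Lambda^2}\|x\pm y\|^2 .
\]
Hence $|\|\Phi_x\pm\Phi_y\|-\|x\pm y\||\le8\pi^2/\Lambda^2\le\delta/2$. By
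Lemma~\ref{lem:angle}, $|d(\Phi_x,\Phi_y)-d(x,y)|\le\delta/2$. Apply
Proposition~\ref{prop:sample} with accuracy $\delta/2$, so that
$K=256e^\Lambda/\delta^2\le\exp(C/\sqrt\delta)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:two}}\label{pf:two}

We obtain error $O(\delta)$; rescaling $\delta$ then gives the theorem. Cut
$t\in[-1,1]$ into layers
\[
\omega_j(t)=\sign(t)\min\big((|t|-\delta^{j+1})_+,\ \delta^j-\delta^{j+1}\big),\qquad j\ge0,
\]
whose sum is $t$, and put $\omega_{-1}=0$. Define the odd maps
\[
F(x)=\big(\omega_{j-1}(x_i)+\omega_j(x_i)\big)_{i\in[p],\,j\ge0},\qquad
G(x)=\big(\omega_j(x_i)\big)_{i\in[p],\,j\ge0}.
\]
We claim that, with $\Delta=\|x-y\|$,
\begin{equation}\label{eq:FG}
0\le\Delta^2-\big(\|F(x)-F(y)\|^2-\|G(x)-G(y)\|^2\big)\le8\delta\Delta^2 .
\end{equation}
Fix $i$ and assume, by symmetry, that $z=x_i-y_i\ge0$. Then
$a_j=\omega_j(x_i)-\omega_j(y_i)$ is the length of the part of $[y_i,x_i]$ on which
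$\delta^{j+1}<|t|\le\delta^j$, and $\sum_ja_j=z$. Coordinate $i$ contributes
$2\sum_ja_j\sum_{j'\ge j+2}a_{j'}$ to the middle of \eqref{eq:FG}. If the $j$th term is
nonzero, the interval crosses layer $j+1$, so $z\ge\delta^{j+1}/2$. The inner sum is
then at most $2\delta^{j+2}\le4\delta z$. The contribution is thus at most
$8\delta z^2$, which proves \eqref{eq:FG}. The same description shows that $G$ is
$1$-Lipschitz and $F$ is $2$-Lipschitz.

The two outermost nonzero layers of $t$ have total size at least $|t|/2$. Hence
$8^{-1/2}\le\|G(x)\|\le\|F(x)\|\le2$. Both norms can be computed in constant time per
nonzero entry by summing geometric series. Entry $(i,j)$ of $F(x)$ or $G(x)$ has
magnitude at most $\delta^{j-1}$, and it vanishes unless $x_i^2>\delta^{2j+2}$.
Represent it isometrically by a constant function on
$\{i\}\times(\delta^{2j+4},\delta^{2j+2}]$. After normalization we obtain two feature
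maps of height $O(\delta^{-2})$, so $K=O(\delta^{-6})$.

The code of $x$ consists of the two strings given by Proposition~\ref{prop:sample},
together with $\|F(x)\|$ and $\|G(x)\|$ rounded to within $\delta$. The first Hamming
distance gives the angle between $F(x)$ and $F(y)$ to within $\pi\delta$. With the
norms, this determines both of $\|F(x)\pm F(y)\|$ to within $O(\delta)$, since
planar vectors of bounded length are Lipschitz functions of their polar coordinates.
The same holds for $G$. By \eqref{eq:FG} and the Lipschitz bounds, the decoder obtains
$\Delta^2$ to within $O(\delta\Delta+\delta^2)$, and hence $\Delta$ to within
$O(\delta)$. Since $F$ and $G$ are odd, it obtains $\|x+y\|$ in the same way.
Lemma~\ref{lem:angle} completes the proof. \qed

\end{document}
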